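\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tV}{\tilde V}
\newcommand{\tz}{\tilde z}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\csch}{\operatorname{csch}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\textbf{\Large Satellite potentials and supersymmetric partners of arbitrary order for hypergeometric Natanzon potentials}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}
{PACS 03.65.Fd - Algebraic methods}

\begin{abstract}
Two hypergeometric Natanzon Hamiltonians are shown to be intertwined by a differential operator, of any order, if and only if they are joined by a chain of single and double satellite steps. The two potentials need not share their change of variable. A generic Natanzon potential has no supersymmetric partner in its class other than itself, and the exceptions are determined.
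\end{abstract}

\section{Introduction}

In \cite{cs} Codriansky and Salam\'o showed that the $so(2,1)$ generators take an eigenfunction of a hypergeometric Natanzon potential \cite{nata} into an eigenfunction of another one, called a satellite as in \cite{mesa}; see also \cite{cosa,sal}. They compared the satellites with the partners of supersymmetric quantum mechanics (SUSYQM) \cite{cks} and concluded that the two are different. The comparison was made for some shape invariant potentials and for the first order partner built on the ground state. In the present paper it is carried out for the whole Natanzon class and for supersymmetry of every order \cite{ais}. Two potentials $V$, $\tV$ are called \emph{partners} if there is a nonzero linear differential operator $L$ such that
\begin{equation}
LH=\tilde HL,\qquad H=-\partial_r^2+V,\quad \tilde H=-\partial_r^2+\tV .\label{inter}
\end{equation}
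This includes all finite chains of Darboux transformations, whatever the seed functions and the intermediate potentials.

The closest earlier results concern particular orders or particular seeds. Cooper, Ginocchio and Khare \cite{cgk} found that the usual partner of a Natanzon potential lies in general outside the class. Gangopadhyaya, Mallow and Sukhatme \cite{gms} determined when the $so(2,2)$ generators take the form of first order SUSYQM operators, and recovered the familiar shape invariant potentials. Potentials which are shape invariant in two steps were constructed by Roy and Tanaka \cite{rt}. Natanson studied Darboux chains with quasi-rational seeds \cite{nets} and pointed out the double step shape invariance of the radial Natanzon potential \cite{double}. Accordingly, the existence of the two elementary steps of Section 3 is not claimed as new.

What is proven here is that these steps generate \emph{all} the partnerships inside the class. The partners that share the change of variable $z(r)$, as satellites do, are listed in Theorem 1 together with the least order of $L$. The main result, Theorem 2, assumes no relation between the two changes of variable. It leads to Theorem 3: apart from the P\"oschl-Teller, Rosen-Morse and Eckart types, exactly three families have partners beyond that list. As an application, a satellite that takes a bound state into a bound state is a partner if and only if the change of variable is the P\"oschl-Teller one. This proves the conclusion of \cite{cs} to all orders for the other potentials, and corrects it for the P\"oschl-Teller potential.

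\section{The local description of the hypergeometric Natanzon potentials}

Write $c_\infty=a$, $h_\infty=f$ for two of the Natanzon parameters $(a,c_0,c_1,f,h_0,h_1)$. A \emph{Natanzon variable} is a nonconstant solution of
\begin{equation}
z'^2=\frac{4z^2(1-z)^2}{R},\qquad R=c_0(1-z)+c_1z-c_\infty z(1-z)\not\equiv0,\label{zeta}
\end{equation}
where $z'=dz/dr$. The Natanzon potentials in this variable are
\begin{equation}
V=\frac{h_0(1-z)+h_1z-h_\infty z(1-z)}{R}-\frac12\{z,r\},\label{nata}
\end{equation}
with $\{z,r\}$ the Schwarzian derivative. They are rational functions of $z$. The equation $H\psi=E\psi$ reduces to a hypergeometric one with exponent differences
\begin{equation}
s_j=\pm\sqrt{h_j+1-c_jE},\qquad (s_\infty,s_0,s_1)=(\alpha,\beta,\delta).\label{expo}
\end{equation}

The parameters may be complex. All functions are considered on a disc of the $r$ plane where they are holomorphic, and the disc is made smaller when necessary. No boundary conditions are imposed, so the necessary conditions found below hold for any choice of them. Transposition and composition in (\ref{inter}) show that partnership is an equivalence relation. Adding a constant $\epsilon$ to $V$ amounts to $h_j\to h_j+c_j\epsilon$, so no energy shift needs to be included in (\ref{inter}).

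For any nonconstant $x(r)$ the function $y=(x')^{1/2}\psi$ satisfies
\begin{equation}
\frac{d^2y}{dx^2}=\Big(J_x-\frac{E}{x'^2}\Big)y,\qquad J_x=\frac{V+\frac12\{x,r\}}{x'^2},\label{liou}
\end{equation}
and if $x=\varphi(z)$ the chain rule gives
\begin{equation}
J_z=\Big(\frac{d\varphi}{dz}\Big)^2J_x-\frac12\{\varphi,z\}.\label{chain}
\end{equation}
Equations (\ref{zeta}, \ref{nata}) say precisely that $dr^2=dz^2/z'^2$ and $J_z\,dz^2$ are rational quadratic differentials on the $z$ sphere, regular except for at most double poles at $0,1,\infty$. In a local coordinate $t$ at the point $j$ their double pole terms are $c_j\,dt^2/4t^2$ and $h_j\,dt^2/4t^2$. Thus the three pairs $(c_j,h_j)$ can be permuted by a M\"obius change of $z$ without changing $V(r)$.

A point where the double pole term of $J_x\,dx^2$ is $(s^2-1)dt^2/4t^2$ is said to have exponent $s$. By (\ref{chain}), a preimage with ramification index $e$ has at most a double pole, with exponent $es$. Moreover
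\begin{equation}
s=\pm1/e,\quad e\ge2\quad\Longrightarrow\quad J_z\,dz^2\ \text{is regular at the preimage}.\label{regular}
\end{equation}
In fact $-2J_z$ is the Schwarzian derivative of a ratio of solutions of $H\psi=0$. Since $1/e$ is not an integer, one such ratio is $t^{1/e}$ times a nonvanishing holomorphic function, and this is a local coordinate at the preimage.

Regard $R$ as having two zeros on the sphere, $2-\deg R$ of them at infinity. A zero is called \emph{inner} if it is one of $0,1,\infty$, and \emph{outer} otherwise. Let $n(p)-2$ be the order of $dr^2$ at $p$. The points of the sphere are of the following kinds, where the last column defines $\mu(p)$ up to sign:
\begin{center}
\begin{tabular}{lcc}
point & $n$ & $\mu$\\ \hline
\emph{end}: $j\in\{0,1,\infty\}$ with $c_j\ne0$ & $0$ & \\
inner zero $j$ (so $c_j=0$), simple or double & $1$ or $2$ & $s_j/n$\\
outer zero, simple or double & $3$ or $4$ & $1/n$\\
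\emph{ordinary}: any other point & $2$ & $1/2$
\end{tabular}
\end{center}
There is always an end. An inner zero is double exactly when the other two $c_j$ are equal. If $R$ has no outer zero the potential is of P\"oschl-Teller type (two simple inner zeros) or of Rosen-Morse or Eckart type (a double inner zero).

At an end $t=\exp(\pm2r/\sqrt{c_j})$ is a local coordinate. At any other point so is $t=\rho^{2/n}$, where $\rho=\int_p dr$. Inserting these in $V=J_t\,t'^2-\frac12\{t,r\}$ gives
\begin{equation}
V(j)=T_j\equiv\frac{h_j+1}{c_j}\ \text{ at an end},\qquad
V=\frac{\mu^2-\frac14}{\rho^2}+o(\rho^{-2})\ \text{ elsewhere}.\label{local}
\end{equation}
The number $T_j$ is the \emph{threshold} of the end.

\section{Satellite steps and partners with the same variable}

The satellites of \cite{cs} are Natanzon potentials in the same variable $z$, obtained from the shift
\begin{equation}
J_\pm:\quad(\alpha,\beta,\delta)\longrightarrow(\alpha\pm1,\beta\mp1,\delta)\label{sat}
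\end{equation}
at one energy level. In general the result depends on the level. In the following two situations it does not.

\medskip\noindent\textbf{Single step.} If $a=c_0=0$ then $\alpha,\beta$ are constants. With $\kappa=c_1^{-1/2}$ and a suitable origin of $r$, $z=\tanh^2\kappa r$ and
\begin{equation}
V=T_1+\kappa^2(\beta^2-\tfrac14)\csch^2\kappa r-\kappa^2(\alpha^2-\tfrac14)\sech^2\kappa r.\label{pt}
\end{equation}
The Darboux transformation with seed $\sinh^{\beta+1/2}\kappa r\,\cosh^{1/2-\alpha}\kappa r$,
\begin{equation}
L_1=\partial_r+\kappa(\alpha-\tfrac12)\tanh\kappa r-\kappa(\beta+\tfrac12)\coth\kappa r,\label{single}
\end{equation}
produces $(\alpha,\beta)\to(\alpha-1,\beta+1)$ \cite{cks}. This is the shift $J_-$.

\medskip\noindent\textbf{Double step.} If $c_0=0$ then $\beta$ is a constant. Apply $J_-$, reverse the sign of the first exponent and apply $J_-$ again. The result is $(-\alpha,\beta+2,\delta)$, which belongs at every energy to $\tV=V+4(\beta+1)(1-z)/R$. The intertwining operator is
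\begin{equation}
L_2=(c_1-a)H+\frac{2(\beta+1)}{z}\left(R^{3/4}\partial_rR^{-1/4}-\beta\right)+f+h_0-h_1.\label{double}
\end{equation}
To check this put $u=R^{-1/4}\psi$ and $D=R^{1/2}\partial_r=2z(1-z)\partial_z$. By (\ref{liou}, \ref{chain}) the Schr\"odinger equation is $D^2u=Uu$ with
\[
U=\beta^2-\chi z+(\alpha^2-1)z^2,\qquad \chi=\alpha^2+\beta^2-\delta^2-1=f+h_0-h_1+(c_1-a)E,
\]
and $\tilde U-U=4(\beta+1)(1-z)$. The function $g_0u+g_1Du$ solves the new equation provided that
\[
2Dg_0+D^2g_1=(\tilde U-U)g_1,\qquad D^2g_0+2UDg_1+g_1DU=(\tilde U-U)g_0 .
\]
Both relations hold for $g_1=2(\beta+1)/z$ and $g_0=\chi-\beta g_1$, because $Dg_1=-2(1-z)g_1$ and $D^2g_1=4(1-z)g_1$. Hence the differential operator $L_2H-\tilde HL_2$ annihilates the solutions at all energies, and so vanishes. For $\beta=-1$ the step leaves $V$ unchanged. Otherwise $L_2$ has order two if the inner zero is simple and order one if it is double.

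\medskip
The word \emph{step} will mean either of these operations, with any permutation of $0,1,\infty$ and any choice of signs in (\ref{expo}). Thus a double step is $s_j\to s_j\pm2$ where $c_j=0$, and a single step is $(s_i,s_j)\to(s_i\pm1,s_j\pm1)$, with independent signs, where $c_i=c_j=0$.

Consider now any two Natanzon partners $V$, $\tV$, in variables $z$, $\tz$. For $L=\sum_{i=0}^Nb_i\partial_r^{N-i}$ equation (\ref{inter}) reads $b_0'=0$ and
\begin{equation}
2b_{i+1}'=-b_i''+(\tV-V)b_i-\sum_{l<i}\binom{N-l}{i-l}b_lV^{(i-l)},\qquad 0\le i\le N,\label{rec}
\end{equation}
with $b_{N+1}=0$. Hence the $b_i$ are holomorphic on the disc, even if they were first given as smooth functions on a real interval. From now on $L$ has the least possible order $N$ and $b_0=1$, so that
\begin{equation}
\tV-V=2b_1'.\label{b1}
\end{equation}
Three lemmas are needed. The first two use standard methods; see \cite{amw} for differential Galois theory in this setting and \cite{dg} for the behaviour of poles under Darboux transformations.

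\begin{lemma}
The $b_i$ belong to the differential field $K_0$ generated over $\C$ by $V$ and $\tV$, and hence to $K=\C(z,z',\tz,\tz')$.
\end{lemma}
\emph{Proof.} $L$ is unique, since the difference of two such operators would have lower order. By induction (\ref{rec}) expresses $b_{i+1}'$ as a linear combination of $b_0,\dots,b_i$ over $K_0$. So the $b_i$ lie in the Picard-Vessiot extension of $K_0$ generated by the solutions of this linear system. Its Galois group preserves (\ref{rec}) and therefore fixes $L$. The fixed field of the Galois group of a Picard-Vessiot extension is the base field \cite{ps}. \hfill$\square$

\begin{lemma}
Let $V$, $\tV$ and the $b_i$ be Laurent series in a fractional power of $\rho$ which satisfy (\ref{rec}). Let $V$, $\tV$ have the second form in (\ref{local}), with parameters $\mu$, $\tilde\mu$. Then $\tV-V$ has no term in $\rho^{-1}$, and
\begin{equation}
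\tilde\mu=\pm(\mu+k)\quad\text{for an integer $k$ with }|k|\le N,\quad k\equiv N \pmod 2.\label{mu}
\end{equation}
\end{lemma}
\emph{Proof.} The first assertion follows from (\ref{b1}). Induction in (\ref{rec}) gives $b_i=O(\rho^{-i})$, so $L\rho^{\sigma+1/2}=\rho^{\sigma+1/2-N}(\pi(\sigma)+o(1))$ with $\pi$ a monic polynomial of degree $N$. Applying (\ref{inter}) to $\rho^{\sigma+1/2}$ yields
\[
(\sigma^2-\mu^2)\,\pi(\sigma-2)=\left((\sigma-N)^2-\tilde\mu^2\right)\pi(\sigma).
\]
Let $l\ge0$ be the least integer with $\pi(\mu+2l)\neq0$; then $l\le N$. The left side vanishes at $\sigma=\mu+2l$, which gives (\ref{mu}) with $k=2l-N$. \hfill$\square$

\begin{lemma}
Let $z$, $\tz$ be algebraically dependent, and let $Y$ be the compact Riemann surface of $K$. A point of $Y$ lies over an end of $z$ if and only if it lies over an end of $\tz$, and then the two thresholds are equal. At all other points of $Y$ the conclusions of Lemma 2 hold.
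\end{lemma}
\emph{Proof.} The differential $dr=dz/z'=d\tz/\tz'$ is meromorphic on $Y$. Its square has order $en-2$ at a point where $z$ has ramification index $e$. So $dr$ has simple poles over the ends and is holomorphic elsewhere, and the same is true with $\tz$ in place of $z$. At a pole of $dr$, $\partial_r$ is $t\partial_t$ times a nonvanishing function. By (\ref{local}, \ref{b1}) $b_1'$ is finite there. Hence $b_1$, which is meromorphic by Lemma 1, has no pole, and $b_1'$ vanishes. Thus $V=\tV$ at that point. At the other points $\rho$ is a positive power of a local coordinate and Lemma 2 applies. \hfill$\square$

\begin{theorem}
Two Natanzon potentials in the same variable are partners if and only if $\tilde h_j=h_j$ whenever $c_j\ne0$ and the remaining parameters are related as follows.
\begin{enumerate}
\item[(a)] If no $c_j$ vanishes, no parameter remains and $\tV=V$.
\item[(b)] If exactly one $c_j$ vanishes, $\tilde s_j=\pm(s_j+2k)$ with $k\in\Z$. The least order is the least such $|k|$ if the other two $c$'s are equal, and twice that number if they are not.
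\item[(c)] If $c_i=c_j=0$, $\tilde s_i=\pm(s_i+k_i)$ and $\tilde s_j=\pm(s_j+k_j)$ with integers $k_i\equiv k_j\pmod2$. The least order is the least such $\max(|k_i|,|k_j|)$.
\end{enumerate}
In every case the two potentials are joined by steps.
\end{theorem}
\emph{Proof.} Apply Lemma 3 with $\tz=z$. Equality of the thresholds is $\tilde h_j=h_j$. In case (c), and in case (b) with a double zero, the condition and the lower bound on $N$ follow from (\ref{mu}) at the inner zeros. In case (b) with a simple zero, $R$ also has a simple outer zero. There (\ref{mu}) reads $\frac13=\pm(\frac13+k)$, so $k=0$ and $N$ is even. Then (\ref{mu}) at the inner zero gives the condition and the bound.

Conversely, $|k|$ double steps realize (b). In (c) the vector $(k_i,k_j)$ is a sum of $\max(|k_i|,|k_j|)$ vectors $(\pm1,\pm1)$, each of which is a single step. These products attain the lower bounds. \hfill$\square$

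\section{Partners with different variables}

Theorem 1 does not cover partners with other values of $a,c_0,c_1$ or with a displaced origin. One function $V(r)$ may also be a Natanzon potential in several variables, each with its own steps. It will now be shown that this is the only source of further partners.

\begin{theorem}
Let $V$, $\tV$ be Natanzon potentials in arbitrary variables $z$, $\tz$. They are partners if and only if they are joined by a finite chain of steps. More precisely, if they are partners there is a chain
\begin{equation}
V\ \xrightarrow{\ \text{steps in }z\ }\ W\ \xrightarrow{\ \text{steps in }x\ }\ \tilde W\ \xrightarrow{\ \text{steps in }\tz\ }\ \tV\label{three}
\end{equation}
in which either $W=\tilde W$ is a constant, or $x$ is a Natanzon variable that is a rational function both of $z$ and of $\tz$.
\end{theorem}
\emph{Proof.} Potentials joined by steps are partners. For the converse, first use double steps to make $\mu=\pm\frac12$ at every inner zero where $\mu\in\frac12+\Z$. Do this for both potentials, call the results \emph{reduced}, and denote them again by $V$, $\tV$.

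Let $\Sigma$ be the set of poles of $V$ on the $z$ sphere, and define $\tilde\Sigma$ likewise. The set $\Sigma$ consists of zeros of $R$. By (\ref{local}) it contains every point with $\mu\notin\frac12+\Z$, in particular the outer zeros. At the remaining points other than ends, $\mu=\pm\frac12$ and the local coordinate is $\rho^2$ or $\rho$. Hence there
\begin{equation}
V=\gamma/\rho+O(1),\label{coul}
\end{equation}
and $\gamma\ne0$ is possible only at a double inner zero.

If both potentials are constant, then $b_1$ is constant by Lemma 1 and $V=\tV$ by (\ref{b1}). By symmetry it may therefore be assumed that $\Sigma$ is not empty. The argument has four parts.

\medskip\noindent\emph{(i) The variables are algebraically dependent.} Suppose they are not. Let $X$, $\tilde X$ be the Riemann surfaces of $\C(z,z')$ and $\C(\tz,\tz')$. Then $K$ is the function field of $X\times\tilde X$, the derivation $\partial_r$ is the sum of the vector fields $z'\partial_z$ and $\tz'\partial_{\tz}$, and by Lemma 1 equations (\ref{rec}) are identities on this product.

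At a point of $X$ over some $p\in\Sigma$ choose a coordinate $t$ with $\rho=t^m$. At a point of $\tilde X$ over an ordinary point choose a coordinate $v$ with $dv=d\tz/\tz'$. The $b_i$ are quotients of holomorphic functions of $(t,v)$. The integral curves $v=v_0+t^m$ fill a neighbourhood of the origin, so on one of them no denominator vanishes identically. On that curve Lemma 2 applies, with $\tV$ holomorphic in $\rho$. It gives $\mu(p)\in\frac12+\Z$ and $\gamma=0$, which contradicts $p\in\Sigma$.

\medskip\noindent\emph{(ii) The variables have a common quotient.} Lemma 3 now applies. At a point of $Y$ which is not over an end, either both of $\mu,\tilde\mu$ lie in $\frac12+\Z$ or neither does, and in the first case $\gamma=\tilde\gamma$. So $\Sigma$ and $\tilde\Sigma$ have the same preimage in $Y$.

Give each end its threshold as a \emph{mark}. Mark the points of $\Sigma$ with $\mu$ and those of $\tilde\Sigma$ with $\tilde\mu+N$, both taken modulo sign and modulo $2\Z$. By Lemma 3 the two images of a point of $Y$ carry the same mark. Define also a weight $w$, equal to $n$ at a pole of the potential and to $|c_j|^{1/2}$ at an end. If $e$, $\tilde e$ are the ramification indices of $z$, $\tz$ at a point of $Y$, comparison of the two expressions for $dr^2$ gives $ew=\tilde e\tilde w$.

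Let $\Lambda$ be the set of points of $\Sigma$ with a given mark, and $\Theta$ the set of ends with a given mark, both nonempty. Let $w(\Lambda)$, $w(\Theta)$ be their total weights. On the $z$ sphere there is a unique differential $\omega$, regular off $\Lambda\cup\Theta$, with simple poles of residue
\[
w(p)/w(\Lambda)\quad (p\in\Lambda),\qquad -w(p)/w(\Theta)\quad(p\in\Theta).
\]
Construct $\tilde\omega$ on the $\tz$ sphere from the same marks, and pull both back to $Y$. The sum of $ew$ over the preimage of $\Lambda$ is $w(\Lambda)\deg z$, and also $\tilde w(\tilde\Lambda)\deg\tz$; the same holds for $\Theta$. Hence $\omega/\deg z$ and $\tilde\omega/\deg\tz$ have the same residues, and their difference is holomorphic on $Y$. Its periods are purely imaginary, because $\omega$ and $\tilde\omega$ come from differentials with real residues on a sphere. A holomorphic differential with imaginary periods on a compact surface vanishes, so
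\begin{equation}
\omega/\deg z=\tilde\omega/\deg\tz.\label{omega}
\end{equation}
It follows that $\omega^2/dr^2$ lies in $\C(z)\cap\C(\tz)$. It is not constant, being infinite on $\Lambda$ and finite on $\Theta$. By L\"uroth's theorem,
\[
\C(z)\cap\C(\tz)=\C(x),\qquad x=\varphi(z)=\tilde\varphi(\tz).
\]
(Common quotients of this kind are familiar for holomorphic differentials \cite{mol}.)

The functions $x'^2$ and $\omega/dx$ lie in both fields. Thus $dr^2$ and every $\omega$ are pulled back from the $x$ sphere. If $n_x-2$ denotes the order of $dr^2$ on that sphere, and $e$ now denotes the ramification index of $\varphi$, then
\begin{equation}
n(p)=e(p)\,n_x(\varphi(p)).\label{ram}
\end{equation}
So the ends form a union of fibres of $\varphi$. The set $\Lambda\cup\Theta$ of poles of $\omega$ is also a union of fibres, and therefore $\Lambda$ and $\Theta$ are so separately. In other words, $\Sigma=\varphi^{-1}(\Sigma_x)$ for a nonempty set $\Sigma_x$, and the marks are constant on fibres. The same holds for $\tilde\varphi$, with the same $\Sigma_x$.

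\medskip\noindent\emph{(iii) The quotient is a Natanzon variable.} Let $S$ consist of the poles of $dr^2$ on the $x$ sphere together with the points of $\Sigma_x$ where $n_x=2$. It is claimed that $S$ has exactly three points. Put $d=\deg\varphi$. If $d=1$ then $S=\varphi(\{0,1,\infty\})$; note that a double inner zero belongs to $\Sigma$, being the only possible pole of $V$.

Let $d\ge2$. On the $x$ sphere $dr^2$ has four more poles than zeros, counted with multiplicity. Its poles are at most double, and at least one is double.

Suppose it has a zero. Since $n\le4$, (\ref{ram}) shows that the fibre over it consists of $d$ unramified outer zeros. Then $d=2$, $R$ has two simple outer zeros, and there are three ends. The zero of $dr^2$ is simple, it is the only one, and it is the only point of $\Sigma_x$. The three ends require two double poles, so the poles have orders $2,2,1$ and the claim holds.

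Suppose it has no zero, so that the poles have orders $2,2$ or $2,1,1$. A preimage of a point of $\Sigma_x$ with $n_x=2$ is a pole of $V$ with even $n$, that is, a double zero of $R$. Such a zero is the only point of $\Sigma$, so $n=2d$. This forces $d=2$ and $n=4$; there are then three ends, and the orders are $2,2$. Conversely, for the orders $2,2$ every point of $\Sigma_x$ has $n_x=2$. Thus there is exactly one such point for the orders $2,2$ and none for $2,1,1$. This proves the claim.

A M\"obius change of $x$ makes $S=\{0,1,\infty\}$, and then $x$ is a Natanzon variable.

\medskip\noindent\emph{(iv) Construction of the chain.} Define a Natanzon potential $W$ in the variable $x$ as follows. At an end its threshold is the common threshold of $V$ on the fibre. For any other $P\in S$ choose a point $p_P$ of the fibre, an outer zero if the fibre contains one, and prescribe the exponent
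\[
s_P=n_x(P)\,\mu(p_P).
\]

Then $W$ is also a Natanzon potential in $z$. By Section 2 it is enough to check that its $J_z$ is regular at each $p\ne0,1,\infty$. Put $P=\varphi(p)$.

If $P\notin S$, then either $n_x(P)\ge3$, or $n_x(P)=2$ and $p\notin\Sigma$ is ordinary. In both cases $e=1$ by (\ref{ram}), and $J_z$ is regular by (\ref{chain}).

If $P\in S$ and $p$ is an outer zero, then $p_P$ is an outer zero with the same $n$, and $n_x(P)\le2<n(p)$. If $P\in S$ and $p$ is ordinary, then $P\notin\Sigma_x$, so $n_x(P)=1$ and $\mu(p_P)=\pm\frac12$. In both cases $\mu(p_P)=\pm1/n(p)$ and $e\ge2$. Hence $s_P=\pm1/e$, and (\ref{regular}) applies.

Now compare $W$ with $V$ in the variable $z$. Their thresholds agree. An inner zero $p$ lies over a point $P$ of $S$, since either $n(p)=1$, or $n(p)=2$ and $p\in\Sigma$. The exponents of $W$ and $V$ at $p$ are $n(p)\mu(p_P)$ and $n(p)\mu(p)$. The numbers $\mu(p_P)$ and $\mu(p)$ agree modulo sign and $2\Z$: they have the same mark if $p\in\Sigma$, and both are $\pm\frac12$ otherwise. So $W$ is reached from $V$ by double steps in $z$.

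In the same way $\tV$ is joined by steps in $\tz$ to a Natanzon potential $\tilde W$ in the variable $x$. Then $W$ and $\tilde W$ are partners with the same variable, and Theorem 1 completes (\ref{three}). \hfill$\square$

\medskip
Only a few maps $\varphi$ are possible, and this makes the result explicit.

\begin{theorem}
Let $R$ have an outer zero. Every Natanzon partner of $V$ is a Natanzon potential in the same variable, and so is given by Theorem 1, except in the following cases:
\begin{enumerate}
\item[(I)] $ac_0c_1\neq0$ and two of the pairs $(a,f)$, $(c_0,h_0)$, $(c_1,h_1)$ coincide;
\item[(II)] one $c_j$ vanishes, $s_j\in\frac12+\Z$, and the two ends have equal thresholds and $c$'s in the ratio $1:4$;
\item[(III)] one $c_j$ vanishes, $s_j\in\pm\frac13+2\Z$, and the two ends have equal thresholds and $c$'s in the ratio $1:9$.
\end{enumerate}
In each of these cases there are further Natanzon partners.
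\end{theorem}
\emph{Proof.} The outer zero lies in $\Sigma$, so parts (i)--(iv) apply. Let $d=1$. Then $dr^2$ has a zero on the $x$ sphere. By (iii), either $\tilde\varphi$ has degree one, or $\tz$ has three ends and so admits no steps, in which case $\tV=\tilde W$. Either way $\tV$ is a Natanzon potential in $z$.

Let $d\geq2$. The ends in one fibre have the same threshold, their $c_j$ are proportional to $e^2$, and their indices $e$ add up to $d$. If $x$ has two ends, (iii) shows that $d=2$ and that $z$ has three ends. Two of these form an unramified fibre, which is case (I).

Otherwise the pole orders are $2,1,1$ and all the ends form one fibre. The zeros of $R$ lie over the two simple poles, with $e=n$. Any other point of these two fibres is ordinary, with $e=2$. A fibre which contains an outer zero lies in $\Sigma$, and so contains only zeros of $R$.

If there are three ends, such a fibre shows that $d$ is $3$, $4$ or $3+3$. Every partition of these numbers into three parts has a repeated part, which gives (I), except for $6=1+2+3$. But $(c_0,c_1,a)\propto(1,4,9)$ gives $R\propto(1-3z)^2$, whereas $d=6$ requires two simple zeros.

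If there are two ends, $R$ has a simple inner and a simple outer zero, and the two nonzero $c$'s differ. If the zeros lie in different fibres, then $d=3$ and the ends have indices $1,2$. The inner zero shares its fibre with an ordinary point, so it is not in $\Sigma$. This is (II). If the zeros lie in the same fibre, they have the same mark, $d=4$, and the ends have indices $1,3$. This is (III). These conditions are unaffected by the double steps used to reduce $V$.

The further partners are exhibited in the next Section. \hfill$\square$

\section{Particular cases}

\noindent\textbf{1.} The generic potential. Let $ac_0c_1\ne0$ and let the three pairs $(c_j,h_j)$ be distinct. By Theorems 1 and 3 the only Natanzon partner of $V$ is $V$ itself. No chain of Darboux transformations leads to a different Natanzon potential, whether by a change of parameters, of scale, of origin or of the zero of energy. This extends the negative result of \cite{cgk} from one step to any number of steps with arbitrary seeds.

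\medskip\noindent\textbf{2.} The satellites of \cite{cs}. Let $c_1\neq0$, so that $z\to1$ corresponds to $r\to\infty$. A satellite is defined by requiring its exponents at some energy $\tilde E$ to be the shift (\ref{sat}) of those of $V$ at $E$. The choice of $\tilde E$ only fixes an additive constant. For a partner $\tilde h_1=h_1$, so $\tilde E=E$. Theorem 1 then shows that the satellite $J_\pm$ is a partner if and only if $a=c_0=0$ or
\begin{equation}
\alpha,\beta\in\tfrac12+\Z,\qquad \alpha=\mp\tfrac12\ \text{ if }a\ne0,\qquad \beta=\pm\tfrac12\ \text{ if }c_0\ne0.\label{acc}
\end{equation}

The alternative (\ref{acc}) never connects two bound states. Take real parameters with $R>0$ on $(0,1)$. The states in question are $R^{1/4}z^{\beta/2}(1-z)^{\delta/2}$ times a polynomial equal to $1$ at $z=0$, with $\delta>0$ and $\alpha=\beta+\delta+2\nu+1$, $\nu=0,1,\dots$. Square integrability at $z=0$ means $\beta>-n(0)$. If $c_0\ne0$, (\ref{acc}) gives one of the two states $\beta=-\frac12$, which violates this. If $c_0=0$ and $a\ne0$, both states have $\beta\ge-\frac32$ and hence $\alpha>-\frac12$, while (\ref{acc}) gives one of them $\alpha=-\frac12$. Therefore \emph{a satellite that connects two bound states is a partner, of any order, if and only if $a=c_0=0$}.

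The case $a=c_0=0$ is the P\"oschl-Teller II potential (\ref{pt}), with $A=\kappa(\alpha-\frac12)$ and $B=\kappa(\beta+\frac12)$. The change $(A,B)\to(A+\kappa,B-\kappa)$ found in \cite{cs} for $J_+$ is the inverse of the one produced by (\ref{single}). Up to additive constants the satellite chain is thus the SUSYQM chain read backwards, contrary to what is stated there.

\medskip\noindent\textbf{3.} The family (I). Let $(c_0,h_0)=(c_1,h_1)$. Then $x=(1-2z)^2$ is a Natanzon variable, with polynomial $c_0x-\frac a4x(1-x)$. By (\ref{regular}) the potential with exponents $(\frac12,\delta,\frac\alpha2)$ at $x=0,1,\infty$ is a Natanzon potential in $z$ with exponents $(\delta,\delta,\alpha)$, so it equals $V$. The double step $\frac12\to-\frac32$ in $x$ gives the partner
\[
\tV=V+\frac{8z(1-z)}{(1-2z)^2R},
\]
which is not of the form (\ref{nata}) in $z$.

\medskip\noindent\textbf{4.} The families (II) and (III). After a permutation, a change of scale and an energy shift, $R=1+\tau z$ with $\tau=3$ or $8$, and $h_0=h_1=-1$. Then (\ref{nata}) becomes
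\[
V=z(1-z)\left[\frac{1-\alpha^2}{R}-\frac{\tau(2z-1)}{R^2}-\frac{5\tau^2z(1-z)}{4R^3}\right],
\]
which is real and regular on the whole line. Double steps bring $\alpha$ to $\frac12$ for $\tau=3$ and to $\frac13$ for $\tau=8$. For these values $V=\frac5{36}x$, where respectively
\begin{align*}
x&=\frac{27z(1-z)^2}{(1+3z)^3}=1-\frac{(1-9z)^2}{(1+3z)^3},\\
x&=\frac{64z(1-z)^3}{(1+8z)^3}=1-\frac{(1-20z-8z^2)^2}{(1+8z)^3}.
\end{align*}
These are cubic and quartic transformations of Goursat \cite{gou}. From (\ref{zeta}), $x'/x$ equals $2(1-9z)R^{-3/2}$ and $2(1-20z-8z^2)R^{-3/2}$ respectively. In both cases $x'^2=4x^2(1-x)$, so $V=\frac5{36}\sech^2r$ for a suitable origin. This is (\ref{pt}) with $(\alpha,\beta)=(\frac13,-\frac12)$, and a single step takes it to
\[
\tV=-\tfrac7{36}\sech^2r .
\]
This partner has $\mu=\frac23$ at the outer zero of $R$, so it is not a Natanzon potential in $z$. The proof of Theorem 3 is now complete.

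\medskip
In summary, an individual satellite is a supersymmetric partner only in special cases, but every supersymmetric relation between two hypergeometric Natanzon potentials, of whatever order, can be reproduced by a chain of satellite steps.

\begin{thebibliography}{99}
\bibitem{cs} Codriansky S and Salam\'o S 2001 Satellite potentials for hypergeometric Natanzon potentials, arXiv:quant-ph/0109085

\bibitem{nata} Natanzon G A 1979 \textit{Theor. Math. Phys.} \textbf{38} 146

\bibitem{mesa} del Sol Mesa A, Quesne C and Smirnov Y F 1998 \textit{J. Phys. A: Math. Gen.} \textbf{31} 321; del Sol Mesa A and Quesne C 2000 arXiv:math-ph/0004027

\bibitem{cosa} Codriansky S, Cordero P and Salam\'o S 1999 \textit{J. Phys. A: Math. Gen.} \textbf{32} 6287

\bibitem{sal} Salam\'o S 2002 arXiv:quant-ph/0209156

\bibitem{cks} Cooper F, Khare A and Sukhatme U 1995 \textit{Phys. Rep.} \textbf{251} 267

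\bibitem{ais} Andrianov A A, Ioffe M V and Spiridonov V P 1993 \textit{Phys. Lett. A} \textbf{174} 273

\bibitem{cgk} Cooper F, Ginocchio J N and Khare A 1987 \textit{Phys. Rev. D} \textbf{36} 2458

\bibitem{gms} Gangopadhyaya A, Mallow J V and Sukhatme U P 1998 arXiv:hep-th/9804191

\bibitem{rt} Roy B and Tanaka T 2012 arXiv:1203.4012

\bibitem{nets} Natanson G 2013 arXiv:1305.7453; 2015 arXiv:1503.04798

\bibitem{double} Natanson G, Double-step shape invariance of radial Jacobi-reference potential and breakdown of conventional rules of supersymmetric quantum mechanics, preprint

\bibitem{amw} Acosta-Hum\'anez P B, Morales-Ruiz J J and Weil J-A 2010 arXiv:1008.3445

\bibitem{dg} Duistermaat J J and Gr\"unbaum F A 1986 \textit{Commun. Math. Phys.} \textbf{103} 177

\bibitem{ps} van der Put M and Singer M F 2003 \textit{Galois Theory of Linear Differential Equations} (Berlin: Springer) ch 1

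\bibitem{mol} M\"oller M 2006 \textit{Invent. Math.} \textbf{165} 633

\bibitem{gou} Goursat E 1881 \textit{Ann. Sci. \'Ecole Norm. Sup.} (2) \textbf{10} (suppl.) 3
\end{thebibliography}
\end{document}
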